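\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\I{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\l{{\underline l}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introremark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds for base point freeness thresholds]{Semihomogeneous bundles, Buchsbaum--Rim complexes, and lower bounds for base point freeness thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

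\begin{abstract}
Alvarado and Pareschi bounded the base point freeness threshold of a polarization from below, in terms of its type. Their bound comes from the simple semihomogeneous bundles whose number of sections is smaller than their rank. We remove this restriction. The new terms are given by the first zero of an explicit spline, the Euler characteristic of the Buchsbaum--Rim complex of the evaluation map. When rank and number of sections differ by at most the dimension, there are abelian varieties attaining the bound. Moreover the resulting estimate for the surjectivity threshold of multiplication maps, unlike the earlier one, is asymptotically optimal for all primitive types, uniformly in the dimension. The proof deforms the evaluation map to one with matrix coefficients, whose Buchsbaum--Rim complex has asymptotically the least possible homology.
\end{abstract}

\maketitle

Since the work of Jiang--Pareschi (\cite{JP}) and Caucci (\cite{C}), base points, projective normality and syzygies of a polarized abelian variety $(A,\l)$ have been studied through one real invariant, the \emph{base point freeness threshold}
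\[
\beta^1_A(\l)=\inf\{\lambda\in\mathbb Q^+\>|\>\I_e\langle\lambda\l\rangle\hbox{ is IT(0)}\}\in(0,1].
\]
It determines the threshold for the surjectivity of multiplication maps of global sections, which is $s^1_A(\l)=\beta^1_A(\l)/(1-\beta^1_A(\l))$.

We work over $\CC$. Let $g=\dim A$, let $D=(d_1,\dots,d_g)$ be the type of $\l$, and let $\chi(D)=d_1\cdots d_g$. The best lower bound depending only on the type is the infimum $\beta(D)$ of $\beta^1_A(\l)$ over all $(A,\l)$ of type $D$. It is the value at a very general $(A,\l)$ (\cite[\S4]{I3}). Riemann--Roch gives
\begin{equation}\label{RR}
\beta^1_A(\l)\ge\chi(D)^{-1/g}.
\end{equation}

For $\lambda\in\mathbb Q^+$ let $E_\lambda$ be a simple semihomogeneous bundle of slope $\lambda\l$, and put
\[
r(\lambda)=\mathrm{rk}\,E_\lambda,\qquad m(\lambda)=h^0(A,E_\lambda).
\]
By Mukai's formulas these are the products of the denominators and of the numerators, respectively, of the reduced fractions $\lambda d_1,\dots,\lambda d_g$. In particular $m(\lambda)/r(\lambda)=\lambda^g\chi(D)$. After the substitution $\lambda=1/(d_1d_g\nu)$, the theorem of Alvarado and Pareschi (\cite[Theorem D]{AP}) reads
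\begin{equation}\label{AP}
\beta^1_A(\l)\ge\lambda\Bigl(1+\frac1{m(\lambda)}\Bigr)\qquad\hbox{whenever }m(\lambda)<r(\lambda).
\end{equation}
For surfaces the supremum of these bounds is $\beta(D)$, by results of Rojas (\cite{R}) and Ito (\cite{I4}). In higher dimension it is, to our knowledge, the best general lower bound in the literature.

This paper has two aims:\\
(a) to extend (\ref{AP}) to all $\lambda\in\mathbb Q^+$;\\
(b) to compare the resulting bound with $\beta(D)$, for all types.

\subsection{The Buchsbaum--Rim spline. } Write $t_+=\max\{t,0\}$. For positive integers $r$, $m$ with $m\ge r+g$, let
\[
F_{r,m}(t)=r\,t_+^g-m(t-1)_+^g+\sum_{j=r+1}^m(-1)^{j-r-1}\binom mj\binom{j-2}{r-1}(t-j)_+^g .
\]
Its coefficients are the ranks in the Buchsbaum--Rim complex of an $r\times m$ matrix. We will see that it has a smallest positive zero $\tau(r,m)\in(1,m]$, and that $\tau(r,r+g)=r+g$. Define
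\[
\gamma(r,m)=\begin{cases}1+1/m&\hbox{if }m<r,\\ 1&\hbox{if }r\le m<r+g,\\ 1-1/\tau(r,m)&\hbox{if }m\ge r+g.\end{cases}
\]

\subsection{Summary of results. } The main result is the following.

\begin{theoremalpha}\label{main} For every polarized abelian variety $(A,\l)$ of type $D$,
\[
\beta^1_A(\l)\ \ge\ b(D):=\sup_{\lambda\in\mathbb Q^+}\ \lambda\,\gamma\bigl(r(\lambda),m(\lambda)\bigr).
\]
\end{theoremalpha}

The terms with $m<r$ are those of (\ref{AP}). The terms with $r\le m<r+g$ follow from a computation of Chern classes. The same obstruction was recently used for Gabor frames by de Dios Pont--Liehr--Taylor (\cite{DLT}) and Caragea--Pfander (\cite{CP}). The substance of the theorem is the range $m\ge r+g$. Some explicit consequences are collected below.

\begin{corollaryalpha}\label{cor} Let $r=r(\lambda)$ and $m=m(\lambda)$.
\begin{enumerate}
\item Assume $m>r$. Then $\lambda\gamma(r,m)\ge\chi(D)^{-1/g}$, with strict inequality if and only if $m/r<(1+1/r)^g$.
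\item If $m\ge r+g$ then, for every integer $j\ge0$,
\begin{equation}\label{explicit}
\tau(r,m)-1\ \ge\ \Bigl(\sqrt[g]{\tfrac{m+j}{r+j}}-1\Bigr)^{-1}-j .
\end{equation}
\item If $\chi(D)=g+1$ then $\beta^1_A(\l)\ge\frac g{g+1}$. If $\chi(D)=g+2$ then $\beta^1_A(\l)\ge\frac g{g+2}$.
\item If $n$, $d$ are positive integers with $0\le d-n^g<g\cdot\gcd(n,d)$, then $\beta(1,\dots,1,d)=\frac1n$.
\end{enumerate}
\end{corollaryalpha}

The next result measures the distance between $b(D)$ and the optimal bound.

\begin{theoremalpha}\label{sharp}\
\begin{enumerate}
\item Let $g\ge2$, $|m-r|\le g$ and $D=(1,r,\dots,r,rm)$. Then $\beta(D)=b(D)=\gamma(r,m)/r$.
\item For every type $D$, either $\beta(D)=b(D)$ or
\[
\chi(D)^{-1/g}\le b(D)<\beta(D)\le(21g)^{1/g}\chi(D)^{-1/g}.
\]
\item Consider any sequence of types, of fixed or varying dimension, with $d_1=1$, $b(D)<1$ and $\chi(D)/g\to\infty$. Then
\[
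\frac{\beta(D)}{1-\beta(D)}\ \Big/\ \frac{b(D)}{1-b(D)}\longrightarrow1 .
\]
In other words, the lower bound for $s^1_A(\l)$ given by Theorem \ref{main} is asymptotically optimal.
\end{enumerate}
\end{theoremalpha}

\begin{introremark} Neither (1) nor (3) holds for (\ref{AP}) alone. For $D=(1,\dots,1,d)$ and $\lambda=u/v$ in lowest terms, we have $m(\lambda)=u^gd/\gcd(v,d)$. Hence
\[
\lambda\Bigl(1+\frac1{m(\lambda)}\Bigr)\le\lambda+\frac1{u^{g-1}d}<d^{-1/g}+\frac1d\qquad\hbox{if }m(\lambda)<r(\lambda).
\]
For $d=g+1$, the bound for $s^1_A(\l)$ given by (\ref{AP}) is therefore asymptotic to $g/\log g$, while Theorem \ref{main} gives the optimal value $g$. For $d=g^2$ it is asymptotically half of the optimal value. For the type $(1,1,1,5)$, (\ref{AP}) gives at most $7/10$, while $b(D)=\beta(D)=4/5$.

On the other hand we do not determine $\beta(D)$ for every type. The equality $\beta(D)=b(D)$ can fail, see \S\ref{last}.
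\end{introremark}

Let us describe the proof of Theorem \ref{main}. The cokernel of a multiplication map is the $H_0$ of a Buchsbaum--Rim complex whose Euler characteristic is a positive multiple of $F_{r,m}(t)$. The difficulty is that $H_2,H_4,\dots$ also contribute positively to it. For $r=1$ this is the situation of Fr\"oberg's conjecture on Hilbert series, and the lexicographic inequality of \cite{Fr} is not enough for our purpose. We let each column of the evaluation map act on its own tensor factor, and deform it to a large matrix. The complex is still defined, and we show that its higher homology becomes negligible for $t<\tau(r,m)$.

The necessary facts on splines are in \S\ref{splines}. In \S\ref{pure} we prove a growth property for submodules of the homology of pure complexes, and in \S\ref{BR} we construct the matrices. Theorem \ref{main} and Corollary \ref{cor} are proved in \S\ref{lower}, and Theorem \ref{sharp} in \S\ref{upper}.

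\section{Notation and preliminaries}

\subsection{Semihomogeneous bundles. }\label{semihom} As in \cite{AP}, $\mathbb S_{A,\lambda\l}$ is the class of semihomogeneous bundles of slope $\lambda\l$, and $P_\alpha$ is the line bundle corresponding to $\alpha\in\widehat A$. We use the following facts from \cite{M} and \cite[\S\S1--3]{AP}, for $\lambda=u/v>0$.

\noindent (a) $v_A^*E_\lambda$ is a direct sum of copies of one line bundle, of class $uv\,\l$. The direct image of a line bundle under an isogeny is semihomogeneous.

\noindent (b) Every bundle in $\mathbb S_{A,\lambda\l}$ is an iterated extension of simple ones and is IT(0). The Fourier--Mukai transform identifies $\mathbb S_{A,\lambda\l}$ with $\mathbb S_{\widehat A,-\hat\l/(d_1d_g\lambda)}$, where $\hat\l$ is the dual polarization.

\noindent (c) If $\lambda>\beta^1_A(\l)$, then $\I_e\otimes E_\lambda$ is IT(0) and $E_\lambda$ is globally generated.

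\subsection{Multiplication maps. } We need one half of \cite[Proposition B]{AP}, in the following form.

\begin{lemma}\label{mult} Let $\lambda,\mu\in\mathbb Q^+$ and $G\in\mathbb S_{A,\mu\l}$. If $\frac{\lambda\mu}{\lambda+\mu}>\beta^1_A(\l)$, then $H^0(E_\lambda)\otimes H^0(G)\to H^0(E_\lambda\otimes G)$ is surjective.
\end{lemma}

\begin{proof} Let $\delta:A\times A\to A$ be the difference map and $W=R\delta_*(E_\lambda\boxtimes G)$. The transform of $W$ is the tensor product of the transforms of $E_\lambda$ and $(-1)^*G$. So $W\in\mathbb S_{A,\frac{\lambda\mu}{\lambda+\mu}\l}$ by (b). The ideal of the diagonal is $\delta^*\I_e$, and $H^1(\delta^*\I_e\otimes(E_\lambda\boxtimes G))=H^1(\I_e\otimes W)=0$ by (b) and (c).
\end{proof}

\subsection{Non-commutative rank. } Let $V$, $W$ be finite dimensional vector spaces and $\mathcal B\subset\mathrm{Hom}(V,W)$ a subspace. By \cite{FR} and \cite{IQS}, for all sufficiently divisible $e$ a general $e\times e$ matrix with entries in $\mathcal B$ defines a map $V^{\oplus e}\to W^{\oplus e}$ of rank
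\begin{equation}\label{nc}
e\cdot\min_{U\subset V}\,(\dim V-\dim U+\dim\mathcal BU).
\end{equation}
Here $\mathcal BU$ is the span of the images of the subspace $U$.

\subsection{Flags. } Let $0=B_0\subset B_1\subset\dots\subset B_g=A$ be abelian subvarieties with $\dim B_i=i$. Iterating \cite[Lemma 4.3]{I1} (see also \cite[Lemma 2.1]{I3}) one gets
\begin{equation}\label{flag}
\beta^1_A(\l)\le\max_{1\le i\le g}\frac{\chi(\l|_{B_{i-1}})}{\chi(\l|_{B_i})}.
\end{equation}

\section{Splines and their zeros}\label{splines}

A \emph{degree sequence of length $c$} is a sequence of integers $\ba=(a_0<\dots<a_c)$. Its \emph{weights} are numbers $w_0>0,w_1,\dots,w_c$ such that $\sum w_jp(a_j)=0$ for all polynomials $p$ of degree $<c$. They are unique up to a positive factor, and $(-1)^jw_j>0$. For $n\ge1$ put
\[
f_n(t)=f_n^{\ba}(t)=\sum_{a_j\le t}w_j\frac{(t-a_j)^{n-1}}{(n-1)!}.
\]
Then $f_{n+1}$ is a primitive of $f_n$, and $f_1,\dots,f_c$ vanish outside $[a_0,a_c]$. They are the derivatives of a B-spline. Integrating by parts, $f_n$ is orthogonal to the polynomials of degree $<c-n$, so it changes sign at least $c-n$ times.

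The next two lemmas are of a kind familiar in approximation theory (compare Foucart's \cite{Fo}). We prove them in the form we need.

\begin{lemma}\label{humps} Let $1\le n\le c$.
\begin{enumerate}
\item There are numbers $a_0=z_0^n<\dots<z^n_{c-n+1}=a_c$ such that $(-1)^if_n$ is positive and log-concave on $I^n_i:=(z_i^n,z^n_{i+1})$.
\item If $n\ge2$, then $z_i^{n-1}\le z_i^n<z_{i+1}^{n-1}<z_{i+1}^n\le z_{i+2}^{n-1}$, and the log-concavity is strict.
\end{enumerate}
\end{lemma}

\begin{proof} The function $f_1$ is constant on the $c$ intervals $(a_i,a_{i+1})$ and changes sign at least $c-1$ times. So we can take $z^1_i=a_i$.

Let $n\ge2$. By induction $f_n$ is strictly monotone, in alternating directions, on the $c-n+2$ intervals $I_i^{n-1}$. It vanishes at $a_0$ and $a_c$. Hence it can change sign only inside the $c-n$ middle intervals, and at most once in each. So it does change sign in each of them, and it has no other zero in $(a_0,a_c)$. This gives the signs and the inequalities.

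Put $h=|f_n|$, $z=z_i^n$ and $p=z_{i+1}^{n-1}$. On $(z,p)$ the function $h'=|f_{n-1}|$ is log-concave. Therefore
\[
\frac{h(t)}{h'(t)}=\int_0^{t-z}\frac{h'(t-y)}{h'(t)}\,dy
\]
is strictly increasing there. So $\log h$ is increasing and strictly concave on $(z,p]$. Symmetrically, it is decreasing and strictly concave on $[p,z^n_{i+1})$.
\end{proof}

When $n$ is fixed we write $z_i(\ba)$ and $I_i(\ba)$.

\begin{lemma}\label{interlace} Fix $n\ge2$.
\begin{enumerate}
\item Let $\ba$ have length $c>n$, and let $\bb$ be obtained by deleting one entry of $\ba$. Then $z_{i+1}(\ba)\in I_i(\bb)$ for $0\le i<c-n$.
\item Let $\bb$, $\bb'$ have the same length $\ge n$, with $\bb\le\bb'$ termwise. Then $z_i(\bb)\le z_i(\bb')$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) If $a_p$ is the deleted entry, the numbers $(a_p-a_j)w_j$, $j\ne p$, are weights of $\bb$. With this choice
\begin{equation}\label{delete}
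f_n^{\bb}(t)=(a_p-t)f_n^{\ba}(t)+nf^{\ba}_{n+1}(t).
\end{equation}
By Lemma \ref{humps}(2), $f_n^{\bb}$ has sign $(-1)^i$ at $z_{i+1}(\ba)$. There are $c-n$ such points and $c-n$ intervals $I_i(\bb)$, whence the claim.

(2) Changing the entries one at a time, starting from the last, we can assume that $\bb=\ba\smallsetminus\{a_{p+1}\}$ and $\bb'=\ba\smallsetminus\{a_p\}$ for some $\ba$. The claim is clear for the first and last $z_i$. For the others, (1) shows that $z_i(\bb)$ and $z_i(\bb')$ are the only zeros of $f_n^{\bb}$ and $f_n^{\bb'}$ in $I_i(\ba)$. By (\ref{delete}), $f_n^{\bb}-f_n^{\bb'}=(a_{p+1}-a_p)f_n^{\ba}$. So $f_n^{\bb'}$ has sign $(-1)^{i-1}$ at $z_i(\bb)$, which means that $z_i(\bb)<z_i(\bb')$.
\end{proof}

\section{Pure complexes and the growth of submodules}\label{pure}

\subsection{Natural families. } Fix $\ba$ of length $c$, its weights, and $R=\CC[x_1,\dots,x_n]$ with $1\le n\le c$. A \emph{pure family} of type $\ba$ is a sequence, indexed by $q\ge1$, of complexes of graded free $R$-modules
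\[
M:\quad 0\to M_c\to\cdots\to M_0\to0,\qquad M_i=R(-qa_i)^{\oplus N_q|w_i|},
\]
with $N_q>0$ arbitrary. The index $q$ is omitted, and limits are taken for $q\to\infty$.

For a sequence $V$ of vector spaces put $\|V\|=\dim V/(N_qq^{n-1})$. For a sequence $H$ of graded modules and $t\in\mathbb R$, we denote by $H_{[t]}$ a graded piece of degree $qt+O(1)$. Statements involving $H_{[t]}$ are meant for every choice of these degrees. Under an integral sign the degree is $\lfloor qt\rfloor$. We say that $H$ is \emph{negligible at $t$} if $\|H_{[t]}\|\to0$.

Let $h_i$ be the function equal to $|f_n|$ on $I_i^n$ and to $0$ elsewhere, where $I_i^n=\emptyset$ for $i>c-n$.

\begin{definition}\label{natural} The family $M$ is \emph{natural} if its homology vanishes in degrees $>qa_c$, and each $H_i(M)$ is negligible outside the closure of $I_i^n$. It is \emph{totally natural} if, for all $1\le n'\le n$, its reduction modulo $(x_{n'+1},\dots,x_n)$ is natural over $\CC[x_1,\dots,x_{n'}]$.
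\end{definition}

If $M$ is natural, then taking Euler characteristics gives $\|H_i(M)_{[t]}\|\to h_i(t)$ for $t\in I_i^n$. Suppose $n\ge2$, and put $x=x_n$ and $\overline M=M/xM$. There are exact sequences
\begin{equation}\label{les}
H_{i+1}(\overline M)\to H_i(M)(-1)\buildrel x\over\longrightarrow H_i(M)\to H_i(\overline M).
\end{equation}
They show that the dimensions of consecutive pieces of $H_i(M)$ differ by $O(N_qq^{n-2})$. Therefore
\begin{equation}\label{uniform}
\|H_i(M)_{[t]}\|\to h_i(t)\quad\hbox{for all }t\in\mathbb R\qquad(M\hbox{ natural},\ n\ge2).
\end{equation}

\subsection{Growth of submodules. } The following result says that the proportion of $H_i(M)$ occupied by a submodule does not decrease with the degree. The coupling in its proof is modelled on Harper's theorem on products of normal posets (\cite{H}).

\begin{proposition}\label{growth} Let $M$ be totally natural, let $s<t$ be points of $I_i^n$, and let $U\subset H_i(M)$ be any sequence of graded submodules. Then
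\begin{equation}\label{normal}
\frac{\|U_{[s]}\|}{h_i(s)}\le\frac{\|U_{[t]}\|}{h_i(t)}+o(1).
\end{equation}
\end{proposition}

\begin{proof} We use induction on $n$. If $n=1$, then $h_i$ is constant on $I^1_i$, and multiplication by $x_1$ identifies the graded pieces of $M$ of degrees in $[qa_i,qa_{i+1})$. The claim follows.

Let $n\ge2$. Write $H=H_i(M)$, $h=h_i$, $I_i^n=(z,z')$ and $p=z_{i+1}^{n-1}$. We denote by $\|\cdot\|'$ the normalized dimension for $n-1$ variables. It is enough to treat the cases $t\le p$ and $s\ge p$.

\emph{The case $t\le p$.} Let $G=H/xH$. By (\ref{les}), $G$ is a submodule of $H_i(\overline M)$. Moreover $(0:_Hx)(-1)$ is a quotient of $H_{i+1}(\overline M)$, which is negligible for $\|\cdot\|'$ below $p$. We have
\[
\dim H_d=\sum_{k\le d}\bigl(\dim G_k-\dim(0:_Hx)_{k-1}\bigr).
\]
So (\ref{uniform}) and dominated convergence give
\begin{equation}\label{G}
\int_{-\infty}^y\|G_{[\sigma]}\|'\,d\sigma\to h(y)\qquad\hbox{for all }y\le p.
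\end{equation}
For $j\ge0$ let $U^j\subset G$ be the image of $(U:_Hx^j)$, and put $U^j=0$ for $j<0$. This is an increasing chain of graded submodules of $H_i(\overline M)$. The $x$-adic filtration of $H/U$ has quotients $(G/U^j)(-j)$, so
\[
\dim(H/U)_d=\sum_{k\le d}\dim(G/U^{d-k})_k .
\]
Apply this to the degree $d$ of $U_{[t]}$. Using (\ref{G}) for $y=t$ and for $y=z$, where $h(z)=0$, we obtain
\[
\|U_{[t]}\|=\int_z^t\bigl\|U^{\,d-\lfloor q\sigma\rfloor}_{[\sigma]}\bigr\|'\,d\sigma+o(1).
\]
For $0<\theta<1$ define $\sigma_t\in(z,t)$ by $h(\sigma_t)=\theta h(t)$, and put $j_t=d-\lfloor q\sigma_t\rfloor$. Changing variable,
\[
\frac{\|U_{[t]}\|}{h(t)}=\int_0^1\Phi_t(\theta)\,d\theta+o(1),\qquad\Phi_t(\theta)=\frac{\|U^{j_t}_{[\sigma_t]}\|'}{h'(\sigma_t)}.
\]
The same formula holds with $s$ in place of $t$.

Fix $\theta$. Then $\sigma_s<\sigma_t$ are points of $I_i^{n-1}$, at which $h'=|f_{n-1}|$. Since $\log h$ is increasing and strictly concave on $(z,p]$, we also have $s-\sigma_s<t-\sigma_t$. Hence $U^{j_s}\subset U^{j_t}$ for large $q$. The inductive hypothesis, applied to the submodules $U^{j_s}$ of $H_i(\overline M)$, now gives $\Phi_s(\theta)\le\Phi_t(\theta)+o(1)$.

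Thus $(\Phi_s-\Phi_t)_+\to0$ pointwise. These functions are bounded by a fixed multiple of $1/h'(\sigma_s)$, whose integral over $(0,1)$ is $(s-z)/h(s)$. Dominated convergence yields (\ref{normal}).

\emph{The case $s\ge p$.} All homology modules have finite length, so we can pass to the graded dual $H^*=\mathrm{Hom}_\CC(H,\CC)$. The map $U\mapsto U^\perp$ is a bijection between the graded submodules of $H$ and those of $H^*$. It turns (\ref{normal}) for $H$ at $s<t$ into the same inequality for $H^*$ at $-t<-s$, with the function $h(-\,\cdot\,)$. Likewise, the inductive hypothesis for $H_{i+1}(\overline M)$ passes to its dual.

Dualize (\ref{les}). Up to shifts by one, $H^*/xH^*$ is a submodule of $H_{i+1}(\overline M)^*$, and $(0:_{H^*}x)$ is a quotient of $H_i(\overline M)^*$. The latter is negligible for $\|\cdot\|'$ below $-p$. Finally $(p,z')\subset I_{i+1}^{n-1}$. So the argument of the first case applies to $H^*$ on $(-z',-p]$.
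\end{proof}

\section{Buchsbaum--Rim complexes with matrix coefficients}\label{BR}

\subsection{The complexes. } Let $m\ge r\ge1$ and $\PP=\PP^{r-1}$. Let $\ell_1,\dots,\ell_m\in H^0(\OO_\PP(1))$ be such that any $r$ of them are independent. For each $j$ let $Y_j$ be a square matrix, of some size $e_j$, with entries in $R_q$. Consider the tensor product over $\OO_\PP\otimes R$
\begin{equation}\label{K}
K=\bigotimes_{j=1}^m\Bigl[\OO_\PP(-1)\otimes R(-q)^{\oplus e_j}\xrightarrow{\ \ell_jY_j\ }\OO_\PP\otimes R^{\oplus e_j}\Bigr].
\end{equation}
Its term in homological degree $j$ is the sum of $N\binom mj$ copies of $\OO_\PP(-j)\otimes R(-qj)$, where $N=e_1\cdots e_m$. For $k\in\{-1,0,1\}$ put
\[
C^k_{r,m}=R\Gamma(\PP,K\otimes\OO_\PP(k)).
\]
The line bundle $\OO_\PP(k-j)$ has only $H^0$ if $j\le k$, only $H^{r-1}$ if $j\ge k+r$, and no cohomology otherwise. By the standard push-forward construction (see \cite[\S5]{ES}), $C^k_{r,m}$ is represented by a complex of graded free $R$-modules whose terms are the cohomology modules of the terms of $K\otimes\OO_\PP(k)$. They sit in homological degrees $0,\dots,c$, where $c=m-r+1$.

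Thus, choosing matrices for every $q$, we get a pure family with $N_q=N$, of type
\[
\ba^k_{r,m}=\{0,\dots,m\}\smallsetminus\{k+1,\dots,k+r-1\}.
\]
The weight at the entry $j$ is $(-1)^j\binom mj\chi(\OO_\PP(k-j))$. These numbers annihilate the polynomials of degree $<c$, because $\chi(\OO_\PP(k-j))$ is a polynomial of degree $r-1$ in $j$. For $k=1$ and $n=g+1\le c$ the associated spline is $f_n=F_{r,m}/g!$. So by Lemma \ref{humps}
\begin{equation}\label{tau}
\tau(r,m)=z_1^{g+1}(\ba^1_{r,m}),
\end{equation}
and this equals $m$ if $m=r+g$.

\subsection{Construction of natural families. } The following is the algebraic core of the paper.

\begin{theorem}\label{exist} Let $k\in\{-1,0,1\}$ and $1\le n\le c=m-r+1$. For any $\ell_1,\dots,\ell_m$ as above, one can choose matrices $Y_1,\dots,Y_m$ for each $q$ so that the family $C^k_{r,m}$ is natural.
\end{theorem}

\begin{proof} \emph{Step 1: combining requirements.} Suppose that finitely many instances of the theorem are known. We allow each of them to involve only some of the matrices, and only their reductions modulo the last few variables. Then all these instances hold for one and the same choice of matrices.

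Indeed, replacing $Y_j$ by a direct sum of copies of itself replaces each complex by a direct sum of copies of itself. So, for each $q$, we can assume that the sizes $e_j$ are the same in all instances. Each graded piece of the homology is a hypercohomology group of a complex of vector bundles on a projective space. Its dimension is thus upper semicontinuous in the matrices. Definition \ref{natural} imposes only upper bounds on these dimensions. Hence very general matrices of the given sizes satisfy all the instances.

We now argue by induction on $m$, for all $r$, $k$, $n$ at once.

\emph{Step 2: the cases $n=1$ and $n=c$.} Take $e_j=1$, and forms $Y_j$ no $n$ of which vanish at a common point of $\CC^n\smallsetminus\{0\}$. Over such a point at least $m-n+1\ge r$ of the $Y_j$ are non-zero, so $K$ is exact. Hence $C^k_{r,m}$ has homology of finite length.

If $n=1$, its piece of degree $d$ is obtained from the exact complex at $x_1=1$ by keeping the terms with $qa_i\le d$. So the family is natural. If $n=c$, the complex has only $H_0$, by the acyclicity lemma (\cite[Lemma 20.11]{E}). The Hilbert function of $H_0$ is polynomial, hence zero, in degrees $\ge qa_c$. Again the family is natural.

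\emph{Step 3: the case $k=-1$, $r\ge2$.} In the derived category the cone of $\ell_jY_j$ is an extension of the cone of $Y_j$ by the cone of $\ell_j$ tensored with $R(-q)^{\oplus e_j}$. Expanding (\ref{K}), we get one piece for each set $J$ of indices at which the cone of $\ell_j$ is chosen.

If $|J|\ge r$ the piece is zero. If $|J|\le r-2$ it does not contribute to $C^{-1}_{r,m}$, because $\OO(-1)$ has no cohomology on $\PP^{r-1-|J|}$. Therefore $C^{-1}_{r,m}$ is an iterated extension of sums of complexes $C^0_{1,c}(-q(r-1))$, built on the subsets of $c$ of the matrices. These are pure families of type $\ba^{-1}_{r,m}=\{r-1,\dots,m\}$. As $c<m$, by induction and Step 1 we can make them all natural. Then $C^{-1}_{r,m}$ is natural.

\emph{Step 4: the remaining cases.} For $r=1$ the complex does not depend on $k$. So we can assume $k\in\{0,1\}$ and $2\le n<c$. With the first $m-1$ matrices form
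\[
P=C^k_{r,m-1},\qquad P'=C^{k-1}_{r,m-1}.
\]
If $r=1$, the map $\ell_m:P'\to P$ is an isomorphism. If $r\ge2$, its cone is the complex $S=C^k_{r-1,m-1}$ built on the hyperplane $\ell_m=0$. By induction and Step 1, we choose $Y_1,\dots,Y_{m-1}$ so that $P$, $P'$ and $S$ are totally natural. It remains to choose $Y_m$, of some size $e$. The complex $Q=C^k_{r,m}$ is the cone of
\[
\ell_mY_m:P'(-q)^{\oplus e}\to P^{\oplus e}.
\]
Let $\psi_i$ be the induced map on $H_i$. We write $z_i(P)$, $I_i(P)$ and so on for the data of the respective degree sequences.

For $i\ge c-n$, the source and the target of $\psi_i$ are negligible everywhere. Fix $0\le i<c-n$. Write $H=H_i(P)$ and $H'=H_i(P')$, with limit functions $h$ and $\tilde h$. Put $t^*=z_{i+1}(Q)$. The degree sequences of $P$ and $P'(-q)$ are obtained from that of $Q$ by deleting the last and the first entry. By Lemma \ref{interlace}(1) and additivity of Euler characteristics,
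\[
t^*\in I_i(P),\qquad t^*-1\in I_i(P'),\qquad h(t^*)=\tilde h(t^*-1).
\]

We claim that there is a point $s^*\in[t^*-1,t^*]\cap I_i(P)\cap I_i(P')$ at which the kernel and the cokernel of $\ell_m:H'\to H$ are negligible. For $r=1$ take $s^*=t^*$. For $r\ge2$ take $s^*=z_{i+1}(S)$. All the homology of $S$ is negligible there, by (\ref{uniform}). The sequences of $P$ and $P'$ are obtained from that of $S$ by deleting $k+r-1$ and $k$ respectively. Moreover
\[
\ba^k_{r-1,m-1}\le\ba^k_{r,m}\le\ba^k_{r-1,m-1}+1
\]
termwise. So the claim follows from the two parts of Lemma \ref{interlace}.

Let $U\subset H'$ be any sequence of graded submodules and $W=\ell_mU$. By Proposition \ref{growth} and the claim, up to terms $o(1)$,
\[
\frac{\|U_{[t^*-1]}\|}{\tilde h(t^*-1)}\le\frac{\|U_{[s^*]}\|}{\tilde h(s^*)}=\frac{\|W_{[s^*]}\|}{h(s^*)}\le\frac{\|W_{[t^*]}\|}{h(t^*)}.
\]
Put $d=\lfloor qt^*\rfloor$, and let $U$ be generated by a subspace $V\subset H'_{d-q}$. We get $\|V\|\le\|\ell_mR_qV\|+o(1)$ for every sequence of such subspaces. Now apply (\ref{nc}) to the space $\ell_mR_q$ of maps $H'_{d-q}\to H_d$. For each $q$ take $e$ sufficiently divisible and $Y_m$ general. This can be done for all $i$ at once. Then the kernel and the cokernel of $\psi_i$ have normalized dimension $o(1)$ in degree $d$.

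The families $P^{\oplus e}$ and $P'^{\oplus e}$ are again totally natural, so Proposition \ref{growth} applies to the kernel and to the image of $\psi_i$. Together with (\ref{uniform}), it shows that $\ker\psi_i$ is negligible at all $t<t^*$, and $\mathrm{coker}\,\psi_i$ at all $t>t^*$. Therefore, using Lemma \ref{interlace}(1) once more,
\begin{align*}
\mathrm{coker}\,\psi_i&\hbox{ is negligible outside }[z_i(P),t^*]\subset\overline{I_i(Q)},\\
\ker\psi_i&\hbox{ is negligible outside }[t^*,z_{i+1}(P')+1]\subset\overline{I_{i+1}(Q)}.
\end{align*}
All kernels and cokernels vanish in degrees $>qm$. The exact sequences
\[
0\to\mathrm{coker}\,\psi_i\to H_i(Q)\to\ker\psi_{i-1}\to0
\]
show that $Q$ is natural.
\end{proof}

\section{Bounding the threshold from below}\label{lower}

\subsection{Proof of Theorem \ref{main}. } Fix $\lambda=u/v$ and write $E=E_\lambda$, $r=r(\lambda)$, $m=m(\lambda)$. If $m<r$ the assertion is (\ref{AP}).

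Suppose that $E$ is globally generated. By Subsection \ref{semihom}(a), the kernel of its evaluation map has total Chern class $(1+\lambda\l)^{-r}$ in rational cohomology. Its $c_g$ is non-zero, so its rank $m-r$ is at least $g$. By Subsection \ref{semihom}(c), this settles the case $r\le m<r+g$.

Assume $m\ge r+g$. Let $n=g+1$, and let $C=C^1_{r,m}$ be a natural family given by Theorem \ref{exist}. Fix $t$ with $1<t<\tau(r,m)$. By (\ref{tau}), for all large $q$ the integer $d=\lfloor qt\rfloor$ satisfies $d>q$ and
\begin{equation}\label{margin}
\sum_i(-1)^i\dim H_i(C)_{d-a}>\sum_{i\ge1}\dim H_i(C)_{d-a}\qquad\hbox{for }1\le a\le g.
\end{equation}
Fix such a $q\ge2$, and let $\pi=(qv)_A$. By Subsection \ref{semihom}(a) and the divisibility of $\widehat A$, we have $\pi^*E\cong(\cL^q)^{\oplus r}$ for a line bundle $\cL$ of class $quv\,\l$. This line bundle is ample and base point free, so $g+1$ general sections define a finite flat map $\rho:A\to\PP^g$. They make $T=\bigoplus_jH^0(\cL^j)$ a graded $R$-algebra.

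Choose a non-trivial $P_\alpha$, and put $\Gamma=\bigoplus_jH^0(\cL^j\otimes P_\alpha)$. No twist of the vector bundle $\rho_*P_\alpha$ has intermediate cohomology. By Horrocks' criterion $\rho_*P_\alpha$ is a sum of line bundles. Since $H^0(P_\alpha)=H^g(P_\alpha)=0$, it follows that $\Gamma$ is a direct sum of $R$-modules $R(-a)$ with $1\le a\le g$.

A basis of $H^0(E)$ pulls back to elements
\[
\phi_1,\dots,\phi_m\in T_q^{\oplus r}=H^0(\OO_\PP(1))\otimes T_q.
\]
For $\varepsilon\in\CC$ form the tensor product (\ref{K}) with $T$ in place of $R$, and with the matrices
\[
(1-\varepsilon)\,\phi_j\cdot\mathrm{id}+\varepsilon\,\ell_jY_j
\]
in place of $\ell_jY_j$. Tensor it with $\OO_\PP(1)\otimes\Gamma$ and take the piece of degree $d$. The result is a complex $K_\varepsilon$ of vector bundles on $\PP$, depending algebraically on $\varepsilon$.

Let $k_i(\varepsilon)=\dim\mathbb H^{-i}(\PP,K_\varepsilon)$. These functions are upper semicontinuous and vanish for $i<0$. Their alternating sum $\kappa$ is constant. The complex $R\Gamma(\PP,K_1)$ is a direct sum of graded pieces of $C$ of degrees $d-a$, with $1\le a\le g$. So (\ref{margin}) gives $\kappa>\sum_{i\ge1}k_i(1)$. Hence, for general $\varepsilon$,
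\[
k_0(0)\ge k_0(\varepsilon)\ge\kappa-\sum_{i\ge1}k_i(\varepsilon)\ge\kappa-\sum_{i\ge1}k_i(1)>0 .
\]

The terms of $K_\varepsilon$ of index $j\ge2$ contribute only to homological degrees $\ge2$. So, for $\varepsilon=0$, the group $\mathbb H^0(\PP,K_\varepsilon)$ is a direct sum of copies of the cokernel of
\[
(\phi_1,\dots,\phi_m):\Gamma_{d-q}^{\oplus m}\to\Gamma_d^{\oplus r}.
\]
This map is therefore not surjective. By the projection formula it is the multiplication map $H^0(E)\otimes H^0(G)\to H^0(E\otimes G)$, where
\[
G=\pi_*(\cL^{d-q}\otimes P_\alpha)\in\mathbb S_{A,\mu\l},\qquad\mu=\lambda\,\frac{d-q}q .
\]
Lemma \ref{mult} gives $\beta^1_A(\l)\ge\frac{\lambda\mu}{\lambda+\mu}=\lambda(1-q/d)$. Letting $q\to\infty$, and then $t\to\tau(r,m)$, completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}. } (1) Since $\chi(D)^{-1/g}=\lambda(r/m)^{1/g}$, we have to compare $\gamma(r,m)$ with $(r/m)^{1/g}$. If $r<m<r+g$, then $\gamma=1$ and $m/r<(1+1/r)^g$, so the claim holds.

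Let $m\ge r+g$, let $\tau=\tau(r,m)$, and let $C$ be as above. As $C$ is generically exact, the map $C_2\to C_1$ has rank $N_q(m-r)$. So its image contains a free submodule of that rank generated in degree $q(r+1)$. By (\ref{uniform}), $H_0(C)$ is negligible at $\tau$. Hence
\[
0\ge r\tau^g-m(\tau-1)^g+(m-r)(\tau-r-1)_+^g .
\]
This gives $1-1/\tau\ge(r/m)^{1/g}$. If $m/r<(1+1/r)^g$, it follows that $\tau>r+1$, and then the inequality is strict. Otherwise the zero of $rt^g-m(t-1)^g$ in $(1,\infty)$ is at most $r+1$. It is then a zero of $F_{r,m}$, and equality holds.

(2) The case $j=0$ was just proved. We have $\ba^1_{r+j,m+j}\le\ba^1_{r,m}+j$ termwise. So $\tau(r+j,m+j)\le\tau(r,m)+j$, by (\ref{tau}) and Lemma \ref{interlace}(2). Now apply the case $j=0$ to the pair $(r+j,m+j)$.

(3) Take $\lambda=1$, so that $r=1$ and $m=\chi(D)$. We know that $\tau(1,g+1)=g+1$. The spline $F_{1,g+2}$ has exactly one zero in $(0,g+2)$. By symmetry it is $(g+2)/2$.

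(4) For $\lambda=1/n$ we have $m-r=(d-n^g)/\gcd(n,d)\in[0,g)$. So Theorem \ref{main} gives $\beta(D)\ge1/n$. The opposite inequality holds whenever $d\ge n^g$, by a theorem of Ito (\cite{I2}). \qed

\section{Sharpness of the bound}\label{upper}

\subsection{Abelian varieties with a flag. } Following Ito, we obtain upper bounds from (\ref{flag}). The next inequality is proved in \cite[\S4]{I3} for $D=(1,\dots,1,d)$, and proposed there as a question for arbitrary types.

\begin{lemma}\label{flags} For all positive integers $k_0,\dots,k_g$ with $k_0=k_g=1$,
\[
\beta(D)\le\max_{1\le i\le g}\frac{k_{i-1}}{d_ik_i}.
\]
\end{lemma}

\begin{proof} Let $U$ be the $g\times g$ matrix with first row $(k_1,\dots,k_g)$, entries $-1$ on the subdiagonal, and zeros elsewhere. Its leading principal minors are $k_1,\dots,k_g$, so it is unimodular. Put $B=\mathrm{diag}(d_1,\dots,d_g)\,U$. The alternating form
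\[
\omega((x,y),(x',y'))={}^txBy'-{}^tx'By
\]
on $\Lambda=\mathbb Z^g\oplus\mathbb Z^g$ has type $D$. Its restriction to the primitive sublattice $\Lambda_i=\mathbb Z^i\oplus\mathbb Z^i$ has Pfaffian $\pm k_id_1\cdots d_i$.

Hence $\Lambda_{\mathbb R}$ is the $\omega$-orthogonal sum of the symplectic planes $(\Lambda_i)_{\mathbb R}\cap(\Lambda_{i-1})_{\mathbb R}^\perp$. Choose on each plane a complex structure compatible with $\omega$. Then $\Lambda_{\mathbb R}/\Lambda$ is a polarized abelian variety of type $D$. The $\Lambda_i$ define abelian subvarieties $B_i$ with $\chi(\l|_{B_i})=k_id_1\cdots d_i$. Now apply (\ref{flag}).
\end{proof}

\subsection{Proof of Theorem \ref{sharp}. } (1) For this type, $E_{1/r}$ has rank $r$ and $m$ sections. So $b(D)\ge\gamma(r,m)/r$. Lemma \ref{flags} says that $\beta(D)\le\frac1r\max_iN_{i-1}/N_i$ for all positive integers $N_0=r,N_1,\dots,N_g=m$. Let the $N_i$ move from $r$ to $m$ by unit steps and then stay constant. The maximum is at most $1+1/m$ if $m<r$, at most $1$ if $r\le m<r+g$, and $1-1/m$ if $m=r+g$. In each case this is $\gamma(r,m)$.

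(2) Letting $\lambda$ increase to $\chi(D)^{-1/g}$ shows that $b(D)\ge\chi(D)^{-1/g}$. It remains to prove that $\beta(D)\le x$ whenever $x\ge b(D)$ and $x^g\chi(D)\ge21g$.

Put $y_i=xd_i$. If $y_1\ge1$, take all $k_i=1$ in Lemma \ref{flags}. Otherwise let $p<g$ be the last index with $y_p<1$. Define
\[
u_0=1,\quad u_i=\lceil u_{i-1}/y_i\rceil\ \ (i\le p),\qquad v_g=1,\quad v_{i-1}=\lfloor y_iv_i\rfloor\ \ (i>p).
\]
If $u_p\le v_p$, then Lemma \ref{flags} for the sequence $u_0,\dots,u_{p-1},v_p,\dots,v_g$ gives $\beta(D)\le x$.

Let $\lambda=1/d_{p+1}\le x$. Then $r=r(\lambda)=\prod_{i\le p}d_{p+1}/d_i$ and $m=m(\lambda)=\prod_{i>p}d_i/d_{p+1}$. Suppose $m\ge r$. The same construction with $\lambda$ in place of $x$ has $u_p=r$ and $v_p=m$. Hence $\beta(D)\le\lambda\le x$.

Suppose $m<r$. Then $y_{p+1}\ge1+1/m$, because $x\ge b(D)$. Let $p'$ be the last index with $d_{p'}=d_{p+1}$. For $i>p'$ we have $v_{i-1}\ge(d_i/d_{p+1})v_i\ge2v_i$. Therefore $v_{p'}\ge m$ and $\sum_{p'\le i<g}1/v_i\le1$. For $p<i\le p'$ we have
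\[
v_{i-1}\ge v_i+\lfloor v_i/m\rfloor\ge\Bigl(1+\frac1{2m}\Bigr)v_i .
\]
Therefore $\sum_{p\le i<p'}1/v_i\le2$. Since $y_iv_i<v_{i-1}+1$, we get
\[
y_{p+1}\cdots y_g\le v_p\prod_{p\le i<g}\Bigl(1+\frac1{v_i}\Bigr)\le\exp(3)\,v_p\le21\,v_p .
\]
On the other hand $u_iy_1\cdots y_i\le i+1$ for $i\le p$, by induction on $i$. Thus $u_p/v_p\le21g/(x^g\chi(D))\le1$, as required.

(3) Passing to subsequences, we can assume that $g$ is constant or tends to infinity. Put $d=\chi(D)$ and $x_0=d^{-1/g}$.

Let $g$ be constant. The numbers $Z_i=x_0^id_1\cdots d_i$ form a log-convex sequence with $Z_0=Z_g=1$. Since $d_1=1$, both $Z_1$ and $Z_{g-1}$ are at most $d_g^{-1/g}$. Hence so are all the $Z_i$ with $0<i<g$. Lemma \ref{flags} with $k_i=\lceil1/Z_i\rceil$ gives
\[
x_0\le b(D)\le\beta(D)\le x_0(1+d_g^{-1/g}).
\]
As $d_g\to\infty$ and $x_0\to0$, the claim follows.

Let $g\to\infty$, and put $\ell=\log(d/g)$, which tends to infinity. We can discard the types with $\beta(D)=b(D)$. For the others, (2) and (\ref{explicit}) with $\lambda=1$ give, for large $\ell$ and all $j\ge0$,
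\begin{equation}\label{squeeze}
\Bigl(\sqrt[g]{\tfrac{d+j}{1+j}}-1\Bigr)^{-1}-j\ \le\ \frac{b(D)}{1-b(D)}\ \le\ \frac{\beta(D)}{1-\beta(D)}\ \le\ \frac1{\exp(y)-1},
\end{equation}
where $y=(\ell-\log21)/g$.

If $\ell\ge\sqrt g$, take $j=0$ and put $\eta=\log(21g)/g$. The ratio of the outer terms of (\ref{squeeze}) is
\[
\frac{\exp(y+\eta)-1}{\exp(y)-1}\le\exp(\eta)\Bigl(1+\frac\eta y\Bigr),
\]
which tends to $1$. If $\ell<\sqrt g$, take $j=\lfloor g/\ell^2\rfloor$. Then $\frac{d+j}{1+j}\le2\ell^2\exp(\ell)$. So the first term of (\ref{squeeze}) is at least $(1-o(1))g/\ell$, while the last is $(1+o(1))g/\ell$. \qed

\section{Remarks and problems}\label{last}

\subsection{A type for which the bound is not attained. } Let $D=(1,1,13)$, and let $L$ represent $\l$. Then $\dim\mathrm{Sym}^2H^0(L)=91<104=h^0(L^2)$. So $\beta(D)\ge1/2$, by Lemma \ref{mult}.

However $b(D)\le\frac98x_0<\frac12$, where $x_0=13^{-1/3}$. To see this, note that each of $r(\lambda)$ and $m(\lambda)$ is either $1$ or at least $8$. A term with $m<r$ is at most $2/13$ if $m=1$, and at most $\frac98x_0$ otherwise. By Corollary \ref{cor}(1), a term with $m>r$ exceeds $x_0$ only if $m/r<(1+1/r)^3$. This excludes $r=1$, since then $m\ge13$. Such a term is therefore at most $\lambda=x_0(m/r)^{1/3}<\frac98x_0$.

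So an exact formula for $\beta(D)$ would also have to account for the symmetry of multiplication maps.

\subsection{Beyond the range $|m-r|\le g$. } We do not know whether $\beta(1,\dots,1,g+2)=\frac g{g+2}$ for $g\ge3$. More generally, for fixed $k\ge2$ and large $g$, is
\[
\beta(1,\dots,1,g+k)=1-\frac1{\tau(1,g+k)}\ ?
\]
This would be an analogue of Fr\"oberg's conjecture for complete linear systems on very general abelian varieties. Theorem \ref{exist} shows that $\tau(r,m)$ is the correct threshold, in the asymptotic sense of Definition \ref{natural}, once matrix coefficients are allowed.

\end{document}
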